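\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tr}{\widetilde{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\title{A fundamental class for the Poincar\'e isomorphism\\
on manifolds with edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Nazaikinskii, Savin, and
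Sternin that identifies the $K$-homology of a manifold with edges with
the $K$-group of an algebra of fiberwise Toeplitz operators. Their
isomorphism assigns a boundary value problem to each projection. We
write down one Fredholm module over the algebra and show by Gaussian
elimination that all these problems are its twists. The theorem then
follows from duality on the two strata, and no boundary mapping has to
be computed.
\end{abstract}

\section{Introduction}

On a closed even-dimensional $\spinc$-manifold, twisting the Dirac
operator by vector bundles identifies $K$-theory with $K$-homology.
Nazaikinskii, Savin, and Sternin \cite[Theorem~4.1]{NSS} extended this
result to a manifold $\cM$ with an edge. They introduced a
noncommutative algebra $\cA$, attached a boundary value problem $D_\cP$
to every projection $\cP$ over $\cA$, and proved that
\begin{equation}\label{tau}
 \tau\colon K_0(\cA)\longrightarrow K^0(C(\cM)),\qquad
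 [\cP]\longmapsto[D_\cP],
\end{equation}
is an isomorphism.

In \cite{NSS}, the Fredholm property of $D_\cP$ is obtained by
inverting two symbols in the calculus of operators with discontinuous
symbols \cite{SS05}. The exact sequences in $K$-theory and $K$-homology
are then compared by computing both boundary mappings. This takes the
index of families, a generalization of Luke's index formula for
operator-valued symbols, and a suspension argument.

The purpose of this note is to prove the same theorem without these
tools. The problem $D_\cP$ is not presented as the twist of a fixed
operator, and we supply such an operator. It is a Fredholm module $\cD$
over $\cA$, given by an explicit $2\times2$ matrix on the boundary.
Elementary row and column operations turn $D_\cP$ into $\cP\cD\cP$.
This shows at once that $D_\cP$ is Fredholm, that $\tau$ is well
defined, and that $\tau$ is the cap product with $[\cD]$. A cap product
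is compatible with exact sequences for formal reasons. Besides the
standard pseudodifferential calculus and $KK$-theory, we use only
Calder\'on's theorem and Poincar\'e duality on smooth manifolds. From
\cite{NSS} we take the definitions and the plan of applying the five
lemma to the two strata, but none of the results.

The five lemma was used in the same way in \cite{SS01} for boundaries
that are finite coverings. Dualities for singular spaces in which the
dual object is built from symbols or from a tangent groupoid, rather
than from Toeplitz operators, can be found in \cite{NSSS,MR,DL}. Two of
our auxiliary arguments are known and are included with their short
proofs. Lemma~\ref{resolvent} goes back to Baaj and Julg \cite{BJ} and
Kucerovsky \cite{Kuc}. The formal compatibility of a cap product with
boundary mappings is in Debord and Lescure \cite[Sec.~1.2]{DL}, who
credit the key lemmas to their referee. Our contribution is the operator
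$\cD$ and the reduction of $D_\cP$ to it (Propositions~\ref{fund}
and~\ref{twist}).

\section{Geometry}

\paragraph{1. Manifolds with edges and Dirac operators.}
The setting is that of \cite{NSS}. The boundary of a compact
even-dimensional manifold $M$ is fibered, $\pi\colon\partial M\to X$,
with closed even-dimensional base $X$ and closed fibers $\Omega$.
Collapsing each fiber to a point gives the space $\cM\supset X$. The
manifolds $M$ and $X$ and the fibers carry compatible
$\spinc$-structures. The metric is a product near $\partial M$ and a
submersion metric on $\partial M$. In a collar, the Dirac operator is
$D_M=\partial_t+D$, where $D$ is the self-adjoint Dirac operator on the
boundary. It acts in $\cH=\cH_1\oplus\cH_2$, where
\[
 \cH_1=L^2(\partial M,\pi^*S_X^+\otimes S_\Omega),\qquad
 \cH_2=L^2(\partial M,\pi^*S_X^-\otimes S_\Omega),
\]
and has the principal symbol $\gamma c_\Omega(\eta)+c_X(\xi)$. Here
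$\gamma=1\oplus(-1)$, the covectors $\xi$ and $\eta$ are horizontal and
vertical, and $c_X$ and $c_\Omega$ are the Hermitian Clifford
multiplications.

Let $a\colon\cH_j\to\cH_j$ and $c\colon\cH_1\to\cH_2$ be zero-order
pseudodifferential operators whose symbols on the unit sphere
$|\xi|^2+|\eta|^2=1$ are $c_\Omega(\eta)$ and $c_X(\xi)$. Put $R=\sgn D$
(with $\sgn0=1$) and $Q=(1+R)/2$. Writing $\equiv$ for equality modulo
compact operators, we read off from the symbols that
\begin{equation}\label{R}
 R\equiv\begin{pmatrix}a&c^*\\c&-a\end{pmatrix},\quad
 a^*\equiv a,\quad ac\equiv ca,\quad
 c^*c\equiv1-a^2,\quad cc^*\equiv1-a^2.
\end{equation}
In particular, the components of $u=(u_1,u_2)\in\im Q$ satisfy
\begin{equation}\label{graph}
 c^*u_2\equiv(1-a)u_1,\qquad cu_1\equiv(1+a)u_2.
\end{equation}
Formulas with variables, such as \eqref{graph}, always abbreviate
identities between operators.

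\paragraph{2. Operators modulo compact operators.}
A \emph{module} over a $C^*$-algebra is a Hilbert space with a
representation of this algebra. A \emph{morphism} is a bounded operator
that intertwines the representations modulo compact operators. Inverses,
inequalities, and homotopies of morphisms are also understood modulo
compact operators. Ranges of projections that are morphisms, such as
$\im Q$, are allowed as intermediate spaces in compositions.

The polar part of an invertible (that is, Fredholm) morphism $G$ of
modules defines a $K$-homology class $[G]$. This class is homotopy
invariant and additive under direct sums and compositions. Call two
morphisms \emph{equivalent} if one is obtained from the other by
composing with automorphisms homotopic to the identity and by adding or
removing identity summands. Equivalence preserves invertibility and the
class. Factoring a triangular matrix gives the following
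\emph{elimination rule}. Suppose that $V$ is a direct summand of both
the domain and the target of $G$, and that $G$ maps $V$ into $V$ by an
automorphism homotopic to the identity. Then $G$ is equivalent to the
induced morphism of the complementary summands.

\paragraph{3. Classical facts.}
Fix an integer $s\ge1$ and a positive invertible Laplace type operator
$\Delta$ on $\partial M$. For $\psi\in H^s(M,S_M^+)$, put
$r\psi=\Delta^{s/2-1/4}(\psi|_{\partial M})\in\cH$. As in \cite{NSS},
Sobolev spaces on $M$ are reduced to $L^2$ by the operators
$T\colon H^k\to H^{k-1}$, $k\ge1$, of \cite[Prop.~20.3.1]{Hor}. They are
Fredholm and commute with smooth bundle homomorphisms modulo compact
operators. Outside a closed collar they are pseudodifferential, with a
scalar principal symbol that is positive up to a constant factor, which
we normalize to~$1$. Thus
\[
 \tD=T^{s-1}D_MT^{-s},\qquad \tr=rT^{-s}
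\]
are morphisms of $C(M)$-modules.

\emph{Calder\'on's theorem} \cite{See,BW} states that
$D_M\colon H^s\to H^{s-1}$ has closed range of finite codimension, and
that $r$ is a Fredholm operator from $\ker D_M$ onto the range of a
projection $Q'\equiv Q$. Consequently,
\[
 E=(\tD,Q\tr)\colon L^2(M,S_M^+)\longrightarrow L^2(M,S_M^-)\oplus\im Q
\]
is an invertible morphism, and $(1-Q)\tr E^{-1}$ is compact on $\im Q$.
Denoting the restriction of the latter operator to $L^2(M,S_M^-)$ by
$Z$, we get
\begin{equation}\label{cald}
 \tr\equiv Q\tr+Z\tD.
\end{equation}

\emph{Smooth Poincar\'e duality} \cite[\S4]{Kas} states that the cap
products with the Dirac classes are isomorphisms
\begin{equation}\label{smooth}
\begin{aligned}
 \cap[D_X]&\colon K_*(C(X))\longrightarrow K^*(C(X)),\\
 \cap[D_M]&\colon K_*(C(M))\longrightarrow K^*(C_0(M\setminus\partial M)).
\end{aligned}
\end{equation}

\section{Boundary value problems and the fundamental class}

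We work under the hypothesis of \cite{NSS} on the family $D_\Omega$ of
Dirac operators in the fibers.

\begin{assumption}\label{ass}
The index $\ind D_\Omega\in K^1(X)$ vanishes.
\end{assumption}

We can then add a smooth self-adjoint family of finite rank smoothing
operators to $D_\Omega$ so that it becomes invertible
\cite[Prop.~1]{MP}. We keep the notation $D_\Omega$ for the result. Its
positive spectral projections form a smooth family $\Pi$ of zero-order
pseudodifferential operators in the fibers.

\paragraph{1. The algebra and the problems $D_\cP$.}
The algebra $\cA$ consists of the pairs $(f,F)$, where
$f\in C^\infty(M)$ and $F=\Pi F\Pi$ is a smooth family of
pseudodifferential operators in the fibers such that $F-\Pi f\Pi$ has
order $-1$. Its unit is $(1,\Pi)$. Let $A$ be its norm closure. The
inverse of a smooth family of invertible elliptic operators is again
such a family, so $\cA$ is closed under the holomorphic functional
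calculus and $K_0(\cA)=K_0(A)$. We have the extensions
\begin{equation}\label{ext}
 0\to J\to A\to C(M)\to0,\qquad 0\to I\to C(\cM)\to C(X)\to0,
\end{equation}
where $J$ consists of the continuous families of compact operators on
$\im\Pi$, and $I=C_0(M\setminus\partial M)$. The mapping
$\varphi\mapsto(\varphi,\varphi|_X\Pi)$ embeds $C(\cM)$ in the center of
$A$, and $IJ=0$.

Let $\cP=(p,P)\in\Mat(n,\cA)$ be a projection. Whenever $\cP$ is
present, all spaces are tensored by $\mathbb{C}^n$. After order
reduction, the boundary value problem of \cite{NSS} is the morphism of
$C(\cM)$-modules
\begin{equation}\label{bvp}
 D_\cP(\psi,v)=\bigl(p\tD\psi,\ \ u_1+v_1+c^*v_2,\ \
 (1-P)(cv_1-u_2-v_2)\bigr),\qquad u=\tr\psi.
\end{equation}
Its domain is $pL^2(M,S_M^+)\oplus V$, where
\[
 V=(1-P)\cH_1\oplus(1-p)\cH_2,
\]
and its target is $pL^2(M,S_M^-)\oplus\cH_1\oplus(1-P)\cH_2$. (In
\cite{NSS}, $c$ is denoted by $\widetilde D_X$, and $D_\cP$ by
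$D_M\otimes1_{\im\cP}$.)

\paragraph{2. Commutation relations.}

\begin{lemma}\label{resolvent}
Let $D_1$ and $D_2$ be self-adjoint operators with compact resolvents,
let $R_j=\sgn D_j$, and let $G$ be a bounded operator taking the domain
of $D_1$ into that of $D_2$.
\begin{itemize}
\item[\rm(a)] If $D_2G-GD_1$ is bounded, then $R_2G\equiv GR_1$.
\item[\rm(b)] If $D_1=D_2$, $G=G^*$, and $D_1G+GD_1$ is bounded below,
then $R_1G+GR_1\ge0$ modulo compact operators.
\end{itemize}
\end{lemma}

\begin{proof}
After adding the projections onto the kernels, we may assume that the
$D_j$ are invertible. Put $\rho_j(\lambda)=(D_j+i\lambda)^{-1}$. Then
$R_j=\frac1\pi\int_{\mathbb R}\rho_j(\lambda)\,d\lambda$, as a strong
principal value. In case (a), the operator
\[
 \rho_2(\lambda)G-G\rho_1(\lambda)
 =-\rho_2(\lambda)(D_2G-GD_1)\rho_1(\lambda)
\]
is compact and has norm $O((1+|\lambda|)^{-2})$, so its integral is
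compact. In case (b), if $D_1G+GD_1\ge-\kappa$, then
\[
 \rho_1(\lambda)G+G\rho_1(-\lambda)
 =\rho_1(\lambda)(D_1G+GD_1)\rho_1(\lambda)^*
 \ge-\kappa(D_1^2+\lambda^2)^{-1}.
\]
Integration gives $R_1G+GR_1\ge-\kappa|D_1|^{-1}$, and $|D_1|^{-1}$ is
compact.
\end{proof}

\begin{lemma}\label{rel}
Let $(f,F)\in\cA$. Modulo compact operators, $F$ commutes with $a$, $c$,
and $c^*$, and
\begin{equation}\label{key}
 aF\equiv a\Pi f\equiv af\Pi,\qquad a\Pi\ge0\ge a(1-\Pi).
\end{equation}
\end{lemma}

\begin{proof}
1. Up to a bounded operator, $D=\gamma D_\Omega+D_H$, where $D_H$ is the
off-diagonal part of $D$. Up to a bounded operator again, in a local
trivialization of $\pi$ we have $D_H=\sum_jc_X(dx^j)\nabla_j$, where
$\nabla_j$ is $-i\partial/\partial x^j$ plus a first-order operator in
the fibers with scalar principal symbol. The coefficients $c_X(dx^j)$
commute with $F$, and $[\nabla_j,F]$ is a family of order zero. Hence
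$[D_H,F]$ is bounded. So is $[D_\Omega,F]$, because $F-\Pi f$ has order
$-1$ and $[D_\Omega,\Pi]=0$. Lemma~\ref{resolvent}(a) gives
$[R,F]\equiv0$. Since $F$ commutes with $\gamma$, it commutes with each
entry of $R$ modulo compact operators.

2. We have $a\equiv\Delta^{-1/2}D_\Omega$. The operators
$D_\Omega(F-\Pi f)$ and $D_\Omega(F-f\Pi)$ are bounded, and
$\Delta^{-1/2}$ is compact. This gives the identities in \eqref{key}.

3. Take $G=\gamma(2\Pi-1)$. By step~1 with $F=\Pi$, the operator $DG+GD$
differs from $2|D_\Omega|$ by a bounded operator.
Lemma~\ref{resolvent}(b) now yields
$2a(2\Pi-1)\equiv RG+GR\ge0$. Multiplying by $\Pi$ and by $1-\Pi$, we
obtain the two inequalities.
\end{proof}

\paragraph{3. The fundamental class.}
Let $(f,F)$ act as $F$ on $\Pi\cH_1$ and $\Pi\cH_2$, and as $f$ on
$\cH_2$, on $\im Q$, and on sections over $M$. Define
\begin{equation}\label{L}
\begin{gathered}
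 L\colon\im Q\oplus\Pi\cH_2\longrightarrow\Pi\cH_1\oplus\cH_2,\\
 L(u,w)=\bigl(a\Pi u_1+(2+a)c^*w,\ \ (2+a)u_2-a(1+a)w\bigr),
\end{gathered}
\end{equation}
and put
\[
 \cD=(1\oplus L)(E\oplus1)\colon L^2(M,S_M^+)\oplus\Pi\cH_2
 \longrightarrow L^2(M,S_M^-)\oplus\Pi\cH_1\oplus\cH_2.
\]

\begin{example}
When $X$ is a point, we have $\cH_2=0$ and $\Pi\equiv Q$. Then
$\cD\equiv(\tD,\Pi\tr)$ is the Atiyah--Patodi--Singer problem.
\end{example}

\begin{proposition}\label{fund}
The operator $\cD$ is an invertible morphism of $A$-modules. Hence it
defines a class $[\cD]\in K^0(A)$.
\end{proposition}

\begin{proof}
It suffices to show that $L$ is an invertible morphism. The entries
$(2+a)u_2$ and $(2+a)c^*w$ connect spaces with the same type of action,
and $a$ and $c^*$ commute with both $f$ and $F$. The other two entries
connect the action by $f$ with the action by $F$. Each of them contains
the factor $a$, and so it intertwines these actions by \eqref{key}.

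The projection $\Pi$ commutes with $a$, $c$, and $Q$. We can therefore
check invertibility on the ranges of $1-\Pi$ and $\Pi$ separately.

On the range of $1-\Pi$, we have $-1\le a\le0$, and $L$ reduces to
$u\mapsto(2+a)u_2$. This operator is invertible, since by \eqref{R} and
\eqref{graph} the mapping $u\mapsto u_2$ has the inverse
$u_2\mapsto((1-a)^{-1}c^*u_2,u_2)$.

On the range of $\Pi$, we have $0\le a\le1$. Here
$z\mapsto u=((1+a)z,cz)$ is an isomorphism of $\Pi\cH_1$ onto
$\Pi\im Q$, with inverse $u\mapsto(1+a)^{-1}u_1$. In the variables
$(z,w)$, the operator $L$ becomes
\[
 \begin{pmatrix}a(1+a)&(2+a)c^*\\(2+a)c&-a(1+a)\end{pmatrix}.
\]
By \eqref{R}, the square of this matrix is
$a^2(1+a)^2+(2+a)^2(1-a^2)\ge1$.
\end{proof}

\begin{proposition}\label{twist}
For every projection $\cP\in\Mat(n,\cA)$, the morphisms $D_\cP$ and
$\cP\cD\cP$ of $C(\cM)$-modules are equivalent. In particular, $D_\cP$
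is Fredholm.
\end{proposition}

\begin{proof}
Put $U=\im(pQ)$, $W=P\cH_2$, and
\[
 N=\begin{pmatrix}1&c^*\\-c&1\end{pmatrix}\colon\cH\longrightarrow\cH.
\]

1. By \eqref{cald}, replacing $u=\tr\psi$ by $u=Q\tr\psi$ in \eqref{bvp}
amounts to a triangular automorphism of the target. We also change the
sign of the last component. Then $D_\cP$ becomes
$(1\oplus B)(pEp\oplus1)$, where $B(u,v)$ is the orthogonal projection
of $u+Nv$ onto $\cH\ominus W$ for $(u,v)\in U\oplus V$. Similarly,
$\cP\cD\cP\equiv(1\oplus L_\cP)(pEp\oplus1)$, where
\[
 L_\cP\colon U\oplus W\longrightarrow P\cH_1\oplus p\cH_2=\cH\ominus V
\]
is the restriction of $L$. Since $pEp$ is invertible, it remains to show
that $B$ is equivalent to $L_\cP$.

2. By the elimination rule applied to $W$, the morphism $B$ is
equivalent to
\[
 B'\colon U\oplus V\oplus W\longrightarrow\cH,\qquad
 B'(u,v,w)=u+Nv-w.
\]
The operator $N^*-1$ is skew-adjoint, so $N^*$ is an automorphism
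homotopic to the identity. Moreover, $N^*N\equiv2-a^2\ge1$, and this
operator preserves $V$. Hence we can eliminate $V$ from $N^*B'$. What
remains is $N^*(u-w)$ followed by the projection $P\oplus p$. By
\eqref{graph}, we have $N^*u\equiv(au_1,(2+a)u_2)$, while
$N^*w=(-c^*w,w)$. Thus $B$ is equivalent to
\[
 B''(u,w)=\bigl(P(au_1+c^*w),\ \ (2+a)u_2-pw\bigr).
\]

3. Compose $B''$ with the triangular automorphism
$(u,w)\mapsto(u+2Qpw,2w)$ of $U\oplus W$. Since
$2Qpw\equiv(c^*pw,(1-a)pw)$ and $(2+a)(1-a)-2=-a(1+a)$, we obtain
\[
 \bigl(P(au_1+ac^*pw+2c^*w),\ \ (2+a)u_2-a(1+a)pw\bigr).
\]
By \eqref{key}, we have $aP\equiv a\Pi p\equiv ap\Pi$. Hence
$Pau_1\equiv a\Pi u_1$ on $U$ and $apw\equiv aw$ on $W$. As $P$ commutes
with $a$ and $c^*$, the last display is exactly $L_\cP(u,w)$.
\end{proof}

\paragraph{4. Restrictions to the strata.}
The bundle $\im\Pi$ over $X$ has infinite rank. By general position, it
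has a smooth section $e$ of norm one in each fiber. Let
$\iota\colon L^2(X,S_X)\to\Pi\cH$ be the isometry
$\phi\mapsto\phi\otimes e$. The homomorphism
\[
 \epsilon\colon C(X)\longrightarrow J,\qquad
 \epsilon(\varphi)=(0,\varphi\,\iota\iota^*),
\]
is $C(X)$-linear and has a full corner as its range. It therefore
induces an isomorphism in $K$-theory.

\begin{lemma}\label{strata}
We have $[\cD]|_I=[D_M]$ and $\epsilon^*[\cD]=-[D_X]$.
\end{lemma}

\begin{proof}
The ideal $I$ annihilates the summands that live on the boundary. Hence
$[\cD]|_I$ is represented by the block $\tD$. On the complement $M'$ of
a closed collar, this block is a pseudodifferential operator whose
symbol is a positive multiple of that of $D_M$. Thus $[\cD]$ and $[D_M]$
agree on $C_0(M')$. The inclusion $C_0(M')\subset I$ is a homotopy
equivalence, so they agree on $I$.

The class $\epsilon^*[\cD]$ is represented by the block
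$\iota^*(2+a)c^*\iota$. Let
$D'=\left(\begin{smallmatrix}0&D_X^*\\D_X&0\end{smallmatrix}\right)$.
The operator $D\iota-\iota D'$ is bounded, because only derivatives of
$e$ and zero-order terms occur in it. Lemma~\ref{resolvent}(a) gives
$R\iota\equiv\iota\sgn D'$. Comparing entries, we find that
$a\iota\equiv0$ and that $\iota^*c^*\iota$ is the polar part of $D_X^*$
modulo compact operators. The block therefore has the class
$[D_X^*]=-[D_X]$.
\end{proof}

\section{The Poincar\'e isomorphism}

Since $C(\cM)$ is central in $A$, multiplication is a homomorphism
$m\colon A\otimes C(\cM)\to A$. Put $\alpha=m^*[\cD]$. The cap product
with $[\cD]$ is the Kasparov product $x\cap[\cD]=x\otimes_A\alpha$.

\begin{theorem}\label{main}
Under Assumption~\ref{ass}, the mappings
\[
 \cap[\cD]\colon K_i(A)\longrightarrow K^i(C(\cM)),\qquad i=0,1,
\]
are isomorphisms, and $[\cP]\cap[\cD]=[D_\cP]$ for every projection
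$\cP$ over $\cA$. In particular, \eqref{tau} is a well-defined
isomorphism.
\end{theorem}

\begin{proof}
1. The product $[\cP]\otimes_A\alpha$ is represented by $\cP\cD\cP$. It
equals $[D_\cP]$ by Proposition~\ref{twist}.

2. Since $IJ=0$, the restrictions of $m$ to $J\otimes C(\cM)$ and
$A\otimes I$ factor through $J\otimes C(X)$ and $C(M)\otimes I$.
Pulling back $[\cD]$, we get classes
\[
 \alpha_J\in K^0(J\otimes C(X)),\qquad \alpha_I\in K^0(C(M)\otimes I).
\]
Let $\tau_J$ and $\tau_I$ be the products with these classes. They
connect the exact sequences of the extensions \eqref{ext}:
{\small
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccc}
 K_{i+1}(C(M))&\stackrel{\delta}{\to}&K_i(J)&\to&K_i(A)&\to&K_i(C(M))
 &\stackrel{\delta}{\to}&K_{i+1}(J)\\[1mm]
 \downarrow\tau_I&&\downarrow\tau_J&&\downarrow\cap[\cD]&&
 \downarrow\tau_I&&\downarrow\tau_J\\[1mm]
 K^{i+1}(I)&\stackrel{\partial}{\to}&K^i(C(X))&\to&K^i(C(\cM))&\to&K^i(I)
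 &\stackrel{\partial}{\to}&K^{i+1}(C(X)).
\end{array}
\]}%
By Lemma~\ref{strata}, we have $\tau_I(x)=x\cap[D_M]$ and
$\tau_J(\epsilon_*y)=-y\cap[D_X]$. So $\tau_I$ and $\tau_J$ are
isomorphisms by \eqref{smooth}. The two middle squares commute by the
functoriality of the product.

3. Let us check the outer squares (cf.\ \cite[Sec.~1.2]{DL}). All the
algebras are separable and nuclear. Hence the boundary mappings are the
products with the classes $\delta\in KK^1(C(M),J)$ and
$\partial\in KK^1(C(X),I)$ of the extensions \eqref{ext}; see
\cite[\S19.5]{Bla}. The algebra $C=(A\otimes C(\cM))/(J\otimes I)$ fits
into the extension
\[
 0\to\bigl(J\otimes C(X)\bigr)\oplus\bigl(C(M)\otimes I\bigr)
 \to C\to C(M)\otimes C(X)\to0.
\]
The quotients of $C$ by the second and the first summand are
$A\otimes C(X)$ and $C(M)\otimes C(\cM)$. So this extension has the
class $(\delta\otimes1,1\otimes\partial)$. Since $m$ factors through
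$C$, the pair $(\alpha_J,\alpha_I)$ is the restriction of a class on
$C$. By exactness, its boundary is zero:
\[
 (\delta\otimes1)\cdot\alpha_J+(1\otimes\partial)\cdot\alpha_I=0
 \quad\text{in }K^1(C(M)\otimes C(X)).
\]
Taking the product with $x\in K_*(C(M))$, we obtain
$\tau_J(\delta x)=\pm\partial(\tau_Ix)$, where the sign depends only on
the degree of $x$.

4. The diagram commutes up to sign, and its four outer vertical arrows
are isomorphisms. By the five lemma, so is the middle one.
\end{proof}

\end{document}
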